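\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\title{The random scaling limit of the modified Erd\H{o}s-R\'{e}nyi process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the modified Erd\H{o}s-R\'{e}nyi process of Riordan and Warnke, an Achlioptas process in which the largest component may grow only while it is tied with another. On the basis of simulations and a heuristic argument, they predicted that this process is not self-averaging.

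We prove their prediction and identify all the limit laws of the rescaled size of the largest component. Each is the law of an explicit staircase function whose steps double in height. The randomness enters when the largest component has size of order $n^{3/4}$, well after the usual critical window, and we find the scaling limit in that regime too. The law of the staircase depends periodically, and non-trivially, on $\log_{16}n$. In particular the expected proportion of vertices in the largest component does not converge at any supercritical time.
\end{abstract}

\section{Introduction}

Achlioptas processes are random graph processes with a limited amount of choice. At each step a few vertices are sampled uniformly from a set of size $n$, and a rule decides which of them to join. Their basic observable is the proportion $\rho_n(t)$ of vertices that lie in the largest component after $\lfloor tn\rfloor$ steps.

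In the Erd\H{o}s-R\'{e}nyi process $\rho_n(t)$ converges in probability to a constant. This combines two properties: the fluctuations of $\rho_n(t)$ vanish, which is known as \emph{self-averaging}, and its mean converges. Much of the numerical work on Achlioptas processes presupposes both.

Riordan and Warnke \cite{RWpre} proposed two simple rules for which self-averaging appears to fail. Their evidence consisted of simulations, together with a heuristic explanation of how randomness present at the birth of the giant component would be preserved. They did not analyse how that randomness is created. To our knowledge the prediction has not been proved for either rule.

In this article we prove it for one of the two, the \emph{modified Erd\H{o}s-R\'{e}nyi rule}, and we describe the random limit explicitly. We find that the mean also fails to converge. The model is defined in Section \ref{modelsec} and our results are stated in Section \ref{resultsec}. Related work is discussed in Section \ref{litsec}.

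\subsection{The Modified Erd\H{o}s-R\'{e}nyi Process}\label{modelsec}

We write $L_1\geq L_2\geq\ldots$ for the component sizes of a graph, completed by zeros. The modified Erd\H{o}s-R\'{e}nyi (mER) process starts from the empty graph on $[n]=\{1,\ldots,n\}$. At each step three vertices $v_1,v_2,v_3$ are sampled independently and uniformly, and one edge is added as follows.
\begin{itemize}
\item If $L_1=L_2$, we join $v_1$ to $v_2$.
\item If $L_1>L_2$ and at least two of the $v_i$ lie in the largest component, we join the first two that do.
\item Otherwise, we join the first two of the $v_i$ that lie outside the largest component.
\end{itemize}
Loops and parallel edges are allowed and have no effect on the components.

A component that is strictly larger than all others is therefore \emph{frozen}, while the rest of the graph receives uniformly random edges. The picture proposed in \cite{RWpre} is that, in the supercritical phase, a second giant component grows until it catches up with the frozen one. The two overtake each other for a short while and then merge, so that $L_1$ essentially doubles, and the cycle begins again. Doubling preserves $\log_2L_1$ modulo $1$. The problem is to determine the law of this quantity, and in particular to show that it is not concentrated.

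\subsection{The Race and the Staircase}\label{resultsec}

Let us first explain heuristically where the randomness comes from. After $(1+\eps)n/2$ steps, with $n^{-1/3}\ll\eps\ll1$, suppose that two components of size $L\asymp\eps n$ are racing. The one behind absorbs small components, of mean size about $1/\eps$, until it is no longer behind. The sizes taken by the two contestants resemble independent renewal sequences, so a proportion of order $\eps^2$ of all sizes is taken by both. At each such tie the two components have probability about $L/(2n)$ of merging before either grows. While $L$ grows by a constant factor, the expected number of mergers is thus of order $\eps^2L^2/n\asymp\eps^4n$. We should expect an uninterrupted race when $\eps\ll n^{-1/4}$, and almost exact doublings when $\eps\gg n^{-1/4}$. The following process describes the crossover.

\begin{defn}\label{Xdef}
For $0\leq a\leq x$ let
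\begin{equation}\label{Gammadef}
\Gamma(a,x)=\int_a^x\frac{(4u^3-a^3)^2}{72u^3}\,du.
\end{equation}
Let $E_1,E_2,\ldots$ be independent exponential random variables of mean $1$. Set $a_0=0$ and define $a_{j+1}>2a_j$ by $\Gamma(a_j,a_{j+1}/2)=E_{j+1}$. The c\`{a}dl\`{a}g process $(X(s))_{s\geq0}$ starts from $a_0$ and, for $j=0,1,\ldots$ in turn, does the following.
\begin{itemize}
\item It stays at $a_j$ until time $3a_j/2$.
\item It then increases continuously along the curve $s=\frac{4}{3}X+\frac{a_j^3}{6X^2}$.
\item On reaching $a_{j+1}/2$ it jumps to $a_{j+1}$.
\end{itemize}
\end{defn}

\begin{theorem}\label{windowthm}
As $n\to\infty$, the process
$$s\mapsto n^{1/4}\rho_n\left(\tfrac12+\tfrac12sn^{-1/4}\right)$$
converges in distribution to $X$ in the Skorokhod space $D[0,\infty)$.
\end{theorem}

The part of this randomness that survives to macroscopic scales is a single random variable.

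\begin{prop}\label{Wprop}
The increasing limit $W=\lim_{j\to\infty}2^{-j}a_j$ is almost surely finite and has a density. The law of $\log_2W$ modulo $1$ is not uniform.
\end{prop}

For $0<a<1/2$ define
$$\sigma_*(a)=\frac1a\log\frac{1-a}{1-2a},\qquad
\theta(a)=\frac12+\sum_{j=0}^\infty\frac{\sigma_*(2^{-j}a)-\sigma_*(2^{-j-1}a)}{2+2^{2-j}a}.$$
The power series of $\sigma_*$ has positive coefficients, so each summand is strictly increasing in $a$, and $\theta$ is a continuous increasing bijection from $(0,1/2)$ to $(1/2,\infty)$. Let $b$ be its inverse. Given $\xi>0$, we define the staircase $\rho^\xi$ by setting $\rho^\xi(t)=0$ for $t\leq1/2$ and
$$\rho^\xi(t)=\text{the unique element of }\xi2^{\Z}\cap\big(b(t),2b(t)\big]\qquad\text{for }t>1/2.$$
Thus $\rho^\xi$ jumps from $a$ to $2a$ at time $\theta(a)$, for each $a\in\xi2^\Z\cap(0,1/2)$. Our main result is as follows.

\begin{theorem}\label{mainthm}
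Let $n\to\infty$ along a sequence such that $\log_{16}n\to\phi$ in $\R/\Z$. Then the finite dimensional distributions of $(\rho_n(t))_{t\geq0}$ converge to those of $(\rho^\xi(t))_{t\geq0}$, where $\xi=2^{-\phi}W$.
\end{theorem}

\begin{corollary}\label{maincor}
For every $t>1/2$,
$$\liminf_{n\to\infty}\Var\rho_n(t)>0\qquad\text{and}\qquad\liminf_{n\to\infty}\E[\rho_n(t)]<\limsup_{n\to\infty}\E[\rho_n(t)].$$
\end{corollary}

\begin{remark}
The first assertion is the prediction of \cite{RWpre}. Oscillations of the mean were also seen in the simulations reported there, but for the mER rule their amplitude seemed to vanish as $n\to\infty$. The second assertion shows that it does not. In particular, $\rho_n(t)$ does not even converge in distribution.
\end{remark}

\subsection{Structure of the paper}

In Section \ref{ghostsec} we pass to continuous time and embed the mER process in an Erd\H{o}s-R\'{e}nyi process. In Section \ref{sizesec} we use this embedding to express the component sizes in terms of one random function of time. Section \ref{tiesec} contains the central estimate, which relates the rate at which the two largest components merge to the distance over which they race. Proposition \ref{Wprop} is proved in Section \ref{Wsec}, which is independent of the sections before it. The remaining results are proved in Section \ref{convsec}.

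\subsection{Relationships to other models}\label{litsec}

For bounded-size rules $\rho_n(t)$ has a deterministic limit, by results of Spencer and Wormald \cite{SW} and Riordan and Warnke \cite{RWaap}. For general size rules, convergence holds until the susceptibility diverges \cite{RWsub}. For well behaved merging rules it holds at all times, provided that an associated system of differential equations has a unique solution \cite{RWode}. It is shown in \cite{RWaap} that, whatever the rule, the largest component cannot pass from sublinear to linear size in $o(n)$ steps. This is consistent with Theorem \ref{mainthm}, since $\rho^\xi$ is continuous at $t=1/2$. Our Lemma \ref{sprinkle} is a version of the sprinkling argument used in \cite{RWaap}.

Random staircases have been reported in several other percolation and aggregation models \cite{NTG,SEN,CMKN}; see \cite{DGNA} for a survey. These studies rest on simulations and heuristic arguments. The doubling mechanism for the mER rule, and the observation that Erd\H{o}s-R\'{e}nyi duality should determine the macroscopic evolution from its initial randomness, are due to \cite{RWpre}. The other rule considered there, the Nagler-Gutch rule, is not close to the Erd\H{o}s-R\'{e}nyi process even in its subcritical phase, and our results do not cover it.

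Mean field frozen percolation \cite{Rath} and the mean field forest fire model \cite{RT} also have regimes with random limits, in which giant components grow and are removed in turn. There the randomness is supplied by an external lightning process. As in frozen percolation, our small components follow an exponential tilt of the Erd\H{o}s-R\'{e}nyi size distribution.

\section{Restoring the Suppressed Edges}\label{ghostsec}

Let $F$ denote the frozen set, which is the largest component if $L_1>L_2$ and is empty otherwise. A step selects any given ordered pair of vertices outside $F$ with probability $(1+2|F|/n)/n^2$. We let steps occur at rate $n/(2+4|F|/n)$, and write $H_\sigma$ for the graph at time $\sigma$. Then each pair of distinct vertices outside $F$ is joined at rate $1/n$, and no edges are added between $F$ and its complement. By Doob's inequality, the number $M(\sigma)$ of steps up to time $\sigma$ satisfies
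\begin{equation}\label{steps}
M(\sigma)=\int_0^\sigma\frac{n\,d\tau}{2+4|F_\tau|/n}+O_{\Prob}(\sqrt n),
\end{equation}
uniformly on bounded time intervals.

We write $N_k$, $N_{\leq k}$ and $N_{>k}$ for the numbers of vertices in components of size $k$, at most $k$ and more than $k$. These symbols and the $L_i$ refer to $H_\sigma$ unless another graph is indicated. We fix $S\geq2$ and set
$$\nu=\log n,\qquad\eps=\sigma-1,\qquad I=[1+n^{-1/4}\nu^{-1},S],\qquad I^+=[1+n^{-1/4}\nu^{-2},S].$$
Note that $n\eps^3\geq n^{1/4}\nu^{-6}$ on $I^+$. Constants may depend on $S$, and all $O(\cdot)$ and $o(\cdot)$ terms have deterministic bounds that are uniform in time. We abbreviate `with probability tending to $1$' to whp.

For each $(u,v)\in F_\sigma\times[n]$ we now create a \emph{ghost edge} with tail $u$ and head $v$ at rate $1/n$. Ghost edges have no influence on $H$, so conditionally on $H=(H_\sigma)_{\sigma\geq0}$ they form a Poisson process. The conditional mean number of heads at a given vertex by time $\sigma$ is
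$$y(\sigma)=\frac1n\int_0^\sigma|F_\tau|\,d\tau.$$
Let $G_\sigma$ be the union of $H_\sigma$ and the ghost edges created by time $\sigma$. Any two vertices in different components of $G_\sigma$ are joined at rate $1/n$. Hence the components of $G_\sigma$ are distributed as those of $G(n,1-e^{-\sigma/n})$.

We recall from \cite{Bol84,Luc} that if $\eta\to0$ and $\eta^3n\to\infty$ then whp $L_1(G_{1-\eta})=O(\eta^{-2}\log n)$ and $L_1(G_{1+\eta})=(2+o(1))\eta n$. In particular, whp,
\begin{equation}\label{ERfacts}
\begin{aligned}
L_1(G_{1-n^{-0.1}})&\leq n^{0.21},&\qquad L_1(G_{1-n^{-0.25}})&\leq n^{0.51},\\
L_1(G_1)&\leq3n^{0.7},&L_1(G_{1+n^{-0.1}})&\geq n^{0.9}.
\end{aligned}
\end{equation}
Since $H_\sigma\subseteq G_\sigma$, the first three bounds give $y(1)\leq4n^{-0.55}$.

Given $H$, the number of ghost edges of $G_\sigma$ with their tail in a component $C$ of $H_\sigma$ is Poisson with mean $w_\sigma(C)=\int_0^\sigma|C\cap F_\tau|\,d\tau$. Our first lemma says that few components contain a tail. Let
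$$B_\sigma=\sum_C\min(1,w_\sigma(C)),$$
where the sum is over the components of $H_\sigma$.

\begin{lemma}\label{exposure}
Whp, $B_\sigma\leq n^{0.24}$ for all $\sigma\geq0$.
\end{lemma}
\begin{proof}
We will choose a set $V$ of marked vertices and a set $\mathcal J$ of times such that, for $\tau\notin\mathcal J$, the set $F_\tau$ is empty or meets $V$. If $\tau\leq\sigma$ and $F_\tau$ meets a component $C$ of $H_\sigma$, then $F_\tau\subseteq C$. Therefore
$$B_\sigma\leq|V|+\int_{\mathcal J}|F_\tau|\,d\tau.$$
Let $\tau_\ell$ be the first time at which $L_1\geq\ell$, and put $\ell_0=n^{0.22}$ and $\ell_1=n^{0.32}$.

While $L_1$ is constant the number of components of size $L_1$ cannot decrease, so at most one component is ever frozen for each value of $L_1$. Thus $\ell_0$ marks suffice for the times before $\tau_{\ell_0}$.

We put $[\tau_{\ell_0},\tau_{\ell_1})$ into $\mathcal J$. By \eqref{ERfacts}, whp $\tau_{\ell_0}\geq1-n^{-0.1}$. Whp at most $n^{0.33}$ ghost edges are created before time $\min(2,\tau_{\ell_1})$, and until that time the components of $G$ then have size at most $\ell_1(n^{0.33}+1)<n^{0.9}$. So \eqref{ERfacts} also gives $\tau_{\ell_1}\leq1+n^{-0.1}$ whp. This interval therefore contributes at most $2n^{0.22}$ to the integral.

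Finally let $\ell=2^i\ell_1\leq n$ with $i\geq0$, and let $r=\lceil n^{0.23}\rceil$. During $[\tau_\ell,\tau_{2\ell})$ no two components of size at least $\ell$ merge. We mark one vertex in each of the first $r$ such components, and put into $\mathcal J$ the part of the interval during which there are more than $r$ of them. During this part at least $r$ of them are unfrozen, so the interval ends at rate at least $\binom r2\ell^2/n$. Its expected contribution to the integral is $O(n/(r^2\ell))$. Summing over $i$, we use $O(n^{0.23}\nu)$ marks and add $O(n^{0.22})$ to the expected integral. Markov's inequality completes the proof.
\end{proof}

\section{Component Sizes}\label{sizesec}

A small component $C$ of $H_\sigma$ remains a component of $G_\sigma$ with conditional probability about $e^{-|C|y}$. Since the law of $G_\sigma$ is known, this determines the small components of $H_\sigma$ in terms of $y=y(\sigma)$. The aim of this section is to make that idea quantitative.

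Let $\Psi(x)=x-1-\log x$ and $\beta_k=k^{k-1}e^{-k}/k!$, so that $\beta_k\asymp k^{-3/2}$ and $\sum_k\beta_k=1$. We define the following random functions of $\sigma>1$. Set $\Delta=\Psi(\sigma)-y$, let $\lambda\in(0,1]$ solve $\Psi(\lambda)=\Delta_+$, and put
$$\delta=1-\lambda,\qquad z=1-\frac\lambda\sigma=\frac{\eps+\delta}\sigma,\qquad q_k=\frac{\beta_k}\sigma e^{-k\Delta}.$$
Since $\delta^2/2\leq\Psi(\lambda)\leq\Psi(\sigma)\leq\eps^2/2$, we have $\delta\leq\eps$ and $\eps/\sigma\leq z\leq2\eps$. For $\sigma\leq S$ we also have $\lambda\asymp1$, $\delta^2\asymp\Delta_+$ and $\Psi(\sigma)\asymp\eps^2$. If $\Delta\geq0$ then
\begin{equation}\label{duality}
q_k=\frac\lambda\sigma\,p_k,\qquad\sum_{k=1}^\infty q_k=1-z,\qquad y=\sigma z+\log(1-z),
\end{equation}
where $p_k=(\lambda k)^{k-1}e^{-\lambda k}/k!$ is the Borel distribution with parameter $\lambda$. Lastly, let $R$ be the number of vertices that lie in components of size greater than $\eps^{-2}\nu^{30}$, other than the two largest.

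\begin{prop}\label{sizeprop}
Fix $c>0$. The following hold whp.
\begin{enumerate}
\item[(a)] $y(1)\leq4n^{-0.55}$, and $L_1\leq(2+o(1))\,n\max(\eps,n^{-1/4}\nu^{-2})$ for all $\sigma\in[1,S]$.
\item[(b)] For all $\sigma\in I$ we have $\Delta\geq-o(\eps^2)$, $L_1+L_2=nz+o(\eps n)$ and $L_3=o(\eps n)$.
\item[(c)] For all $\sigma\in I$ such that $\Delta\geq c\eps^2$,
\begin{gather}
\max_{l\leq\eps^{-2}\nu^{32}}\Big|\frac{N_{\leq l}}n-\sum_{k\leq l}q_k\Big|=O(\eps\nu^{-40}),\label{kolm}\\
|L_1+L_2-nz|+R=O(\eps n\nu^{-10}).\label{fine}
\end{gather}
\end{enumerate}
\end{prop}

Part (a) implies that $|d\Delta/d\sigma|\leq3\eps$ almost everywhere on $I^+$. Suppose that $\sigma,\sigma'\in I^+$ satisfy $|\sigma-\sigma'|\leq\eta\eps$ with $\eta=o(1)$, and use primes for values at $\sigma'$. Then $|\delta^2-\delta'^2|\leq2|\Delta-\Delta'|=O(\eta\eps^2)$, so
\begin{equation}\label{cont1}
|z-z'|=O(\sqrt\eta\,\eps).
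\end{equation}
If in addition $\Delta\geq c\eps^2$, then
\begin{equation}\label{cont2}
|z-z'|=O(\eta\eps),\qquad|q_k-q_k'|=O\big(\eta(\eps+\eps^2k)k^{-3/2}e^{-c\eps^2k/2}\big).
\end{equation}

We will first prove estimates at the points of a deterministic grid in $I^+$. The grid includes both endpoints, and consecutive values of $\eps$ have ratio at most $1+\nu^{-40}$, so we may take it to have $O(\nu^{41})$ points. Set
$$m=\lceil\eps^{-2}\nu^{1/2}\rceil,\qquad k_*=2\eps^{-2}\nu^{32},\qquad q_k^0=\sigma^{-1}\beta_ke^{-k\Psi(\sigma)}.$$

\begin{lemma}\label{ERlemma}
For $\sigma\in I^+$ and large $n$, we have $\E[N_k(G_\sigma)]=O(nq_k^0)$ for all $k\leq k_*$, and
$$\E\Big[\max_{l\leq m}\Big|N_{\leq l}(G_\sigma)-n\sum_{k\leq l}q_k^0\Big|\Big]\leq\eps n^{0.9}.$$
\end{lemma}
\begin{proof}
In this proof $N_k$ refers to $G_\sigma$. Let $c_{k,r}$ be the number of connected graphs on $[k]$ with $k-1+r$ edges. Then $c_{k,0}=k^{k-2}$, and $c_{k,r}=O(k^{k-2+3r/2})$ uniformly in $k$ and $r$; see \cite[Chapter 5]{BolRG}. For $k\leq k_*$ we have $\eps k^2+k^{3/2}=o(n)$, and so
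\begin{align*}
\E[N_k]&=k\binom nk\exp\Big(-\sigma k+\frac{\sigma k(k+1)}{2n}\Big)\sum_{r\geq0}c_{k,r}(e^{\sigma/n}-1)^{k-1+r}\\
&=nq_k^0\Big(1+O\Big(\frac{\eps k^2+k^{3/2}}n\Big)\Big).
\end{align*}
It follows that $\sum_{k\leq m}|\E[N_k]-nq_k^0|=O(\eps^{-2})$ and $\sum_{k\leq m}k\E[N_k]=O(n/\eps)$.

The contribution to $\E[N_kN_l]$ from pairs of distinct components is
$$\E[N_k]\,\E[N_l]\,\frac{\binom{n-k}l}{\binom nl}\,e^{\sigma kl/n}\leq\E[N_k]\,\E[N_l]\,e^{\eps kl/n}.$$
Hence, for every interval $A\subseteq[1,m]$,
$$\Var\sum_{k\in A}N_k\leq\sum_{k\in A}k\E[N_k]+O\Big(\frac\eps n\Big)\Big(\sum_{k\in A}k\E[N_k]\Big)^2=O\Big(\sum_{k\in A}k\E[N_k]\Big).$$
We use the Rademacher-Menshov inequality in the following form \cite{Ser}: if $\E[(\sum_{k\in A}Z_k)^2]\leq\sum_{k\in A}c_k$ for all intervals $A\subseteq[1,m]$, then $\E[\max_{l\leq m}(\sum_{k\leq l}Z_k)^2]\leq(\log_24m)^2\sum_{k\leq m}c_k$. It bounds the expectation in the lemma by $O(\nu\sqrt{n/\eps}+\eps^{-2})$, which is $o(\eps n^{0.9})$.
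\end{proof}

Taking $y=0$ in \eqref{duality} shows that
\begin{equation}\label{tail0}
1-\sum_{k\leq l}q_k^0\leq2\eps+O\big((l+1)^{-1/2}\big).
\end{equation}
Now $L_1(H_\sigma)\leq\max(m,N_{>m}(G_\sigma))$. Lemma \ref{ERlemma}, Markov's inequality at the grid points and the monotonicity of $L_1$ therefore prove Proposition \ref{sizeprop}(a). In particular, whp $y\leq4\eps^2$ throughout $I^+$.

\begin{lemma}\label{thinning}
Fix $c>0$. Whp, at every grid point,
\begin{equation}\label{gridkolm}
\max_{l\leq m}\Big|\frac{N_{\leq l}}n-\sum_{k\leq l}q_k\Big|\leq\eps n^{-0.003},
\end{equation}
and at every grid point with $\Delta\geq c\eps^2$ we have $\sum_{m<k\leq k_*}N_k\leq\eps n\nu^{-40}$.
\end{lemma}
\begin{proof}
Fix a grid point $\sigma$. Let $U_l$ be the total size of those components of $H_\sigma$ that have size at most $l$ and contain no head of a ghost edge. Given $H$, the components $C$ avoid the heads independently, with probabilities $e^{-|C|y}$. Listing them in order of size and applying Doob's inequality, we obtain
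$$\E\Big[\max_{l\leq m}\Big|U_l-\sum_{k\leq l}N_ke^{-ky}\Big|^2\Big]\leq4\,\E\Big[\sum_{|C|\leq m}|C|^2\Big]\leq4\sum_{l=0}^{m-1}\E[N_{>l}(G_\sigma)]=O(n\nu/\eps).$$
The second inequality uses $H_\sigma\subseteq G_\sigma$, and the last step uses Lemma \ref{ERlemma} and \eqref{tail0}.

Let $l\leq m$. A vertex counted by $U_l$ but not by $N_{\leq l}(G_\sigma)$ lies in a component of $H_\sigma$ of size at most $m$ that contains a tail. A vertex counted by $N_{\leq l}(G_\sigma)$ but not by $U_l$ lies in a component of $G_\sigma$ of size at most $m$ that contains a tail. Therefore
$$\E\Big[\max_{l\leq m}|U_l-N_{\leq l}(G_\sigma)|\;\Big|\;H\Big]\leq mB_\sigma,$$
and $mn^{0.24}=o(\eps n^{0.995})$. By Lemmas \ref{exposure} and \ref{ERlemma} and Markov's inequality, whp
$$\max_{l\leq m}\Big|\sum_{k\leq l}\big(N_ke^{-ky}-nq_k^0\big)\Big|\leq\eps n^{0.996}$$
at all grid points. Since $q_k=q_k^0e^{ky}$ and $e^{my}=n^{o(1)}$, summation by parts gives \eqref{gridkolm}.

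For the second claim, note that a component $C$ of $H_\sigma$ is a component of $G_\sigma$ with conditional probability at least $e^{-|C|y}(1-\min(1,w_\sigma(C)))$. On the event that $\Delta\geq c\eps^2$ and $B_\sigma\leq n^{0.24}$, it follows that
$$\sum_{m<k\leq k_*}N_k\leq k_*n^{0.24}+\E\Big[\sum_{m<k\leq k_*}N_k(G_\sigma)\,e^{k(\Psi(\sigma)-c\eps^2)}\;\Big|\;H\Big].$$
The first term is $o(\eps n^{0.995})$. By Lemma \ref{ERlemma} the second has mean $O(\eps ne^{-c\sqrt\nu})$. We conclude by Markov's inequality and a union bound over the grid.
\end{proof}

\begin{lemma}\label{sprinkle}
Let $k,r,h>0$ and $\mu=r^2h/(2n)$. Condition on the process up to time $\sigma$, and suppose that $N_{>k}(\sigma)\leq k\mu/2$. Then, with probability at least $1-e^{-\mu/8}$,
$$(L_1+L_2)(\sigma+h)\geq N_{>k}(\sigma)-r.$$
\end{lemma}
\begin{proof}
Let $V$ be the union of the components of $H_\sigma$ of size greater than $k$. There are at most $\mu/2$ of them. Suppose that, at a later time, no two components together contain $|V|-r$ vertices of $V$. Then at least $r$ vertices of $V$ are unfrozen, and for each of them at least $r$ unfrozen vertices of $V$ lie in other components. So components meeting $V$ merge at total rate at least $r^2/(2n)$. Fewer than $\mu/2$ such mergers are possible. The probability that this situation persists for time $h$ is thus at most $\Prob[\mathrm{Poisson}(\mu)\leq\mu/2]\leq e^{-\mu/8}$.
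\end{proof}

\begin{proof}[Proof of Proposition \ref{sizeprop}]
Part (a) was proved above. We will use the fact that $L_1+L_2$, $L_1+L_2+L_3$ and $N_{>l}$ are non-decreasing in time.

Consider a grid point with $\Delta<0$. By \eqref{gridkolm} we have $\sum_{k\leq m}\beta_ke^{k|\Delta|}\leq\sigma+o(\eps)$, whereas $\sum_{k\leq m}\beta_k=1-o(\eps)$. Subtracting, and keeping only the terms with $k\geq m/2$, gives $e^{m|\Delta|/2}=O(\eps\sqrt m)$. Hence $m|\Delta|=O(\log\nu)$. This proves that $\Delta\geq-o(\eps^2)$ on the grid, and so on $I$ by continuity.

Put $j=\lceil\eps^{-2}\nu^{1/4}\rceil$. At a grid point with $\Delta<0$ we have $j|\Delta|=o(1)$, so replacing $\Delta$ by $\Delta_+$ changes $\sum_{k\leq j}q_k$ by $O(|\Delta|\sqrt j)=o(\eps)$. Also $\sum_{k>j}\beta_k=o(\eps)$. Thus \eqref{gridkolm} and \eqref{duality} give $N_{>j}=nz+o(\eps n)$ at every grid point. Since $L_1+L_2+L_3\leq N_{>j}+3j$, monotonicity and \eqref{cont1} yield
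$$L_1+L_2+L_3\leq nz+o(\eps n)\qquad\text{on }I.$$
Next apply Lemma \ref{sprinkle} at each grid point, with $k=j$, $r=\eta\eps n$, $h=\eta\eps$ and $\eta=\nu^{-1/15}$. Its hypothesis holds because $\eta^3\eps^2j\to\infty$, and the failure probabilities sum to $o(1)$. Using \eqref{cont1} again, we get $L_1+L_2\geq nz-o(\eps n)$ on $I$. This proves (b).

For (c) we use Lemma \ref{thinning} with $c/2$ in place of $c$. At grid points with $\Delta\geq c\eps^2/2$ we have $\sum_{k>m}q_k=O(\eps\nu^{-40})$, so the bound in \eqref{kolm} holds there for all $l\leq k_*$. Monotonicity and \eqref{cont2} now give \eqref{kolm}. In particular, $N_{>l}=nz+O(\eps n\nu^{-40})$ for $m\leq l\leq\eps^{-2}\nu^{32}$. Taking $l=\lfloor\eps^{-2}\nu^{30}\rfloor$, we obtain
$$L_1+L_2+R\leq N_{>l}+2l\leq nz+O(\eps n\nu^{-40}).$$
Finally we apply Lemma \ref{sprinkle} as before, but with $k=\eps^{-2}\nu^{31}$ and $\eta=\nu^{-10}$. Together with \eqref{cont2} it gives $L_1+L_2\geq nz-O(\eps n\nu^{-10})$, and \eqref{fine} follows.
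\end{proof}

Parts (a) and (b) imply that $L_1\asymp\eps n$ on $I$. They also imply that part (c) is available whenever the two largest components have similar sizes.

\begin{lemma}\label{racelemma}
Let $c_0=10^{-5}/S$. Suppose that parts (a) and (b) of Proposition \ref{sizeprop} hold and that $n$ is large. If $\sigma\in I$ and $L_2\geq\frac45L_1$, then $\Delta\geq c_0\eps^2$.
\end{lemma}
\begin{proof}
Suppose that $\Delta<c_0\eps^2$. Then $\delta\leq\sqrt{2c_0}\,\eps$, so $L_1/n\leq\frac59z+o(\eps)\leq\gamma\eps/\sigma$ with $\gamma=0.56$. By part (a) and the monotonicity of $L_1$,
$$y\leq\int_0^\eps\min\Big(\frac{\gamma\eps}\sigma,2u\Big)du+o(\eps^2)=\frac{\eps^2}\sigma\Big(\gamma-\frac{\gamma^2}4+\frac{\gamma^2\eps}{4\sigma}\Big)+o(\eps^2).$$
On the other hand, bounding $1/(1+u)$ below by its tangent at $u=\eps$,
$$\Psi(\sigma)=\int_0^\eps\frac{u\,du}{1+u}\geq\frac{\eps^2}\sigma\Big(\frac12+\frac\eps{6\sigma}\Big).$$
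Since $\gamma-\gamma^2/4=0.4816$ and $\gamma^2/4<1/6$, we get $\Delta\geq0.018\,\eps^2/\sigma-o(\eps^2)$. This is a contradiction.
\end{proof}

\section{Counting Ties}\label{tiesec}

A tie is an exact equality between two large integers, whereas \eqref{kolm} controls only a distribution function. We bridge this gap with a solution of the Poisson equation for the difference $L_1-L_2$. The solution is monotone and only logarithmically large, so its drift is insensitive to the errors in \eqref{kolm}.

\subsection{A potential for the gap}

\begin{lemma}\label{potential}
Let $\lambda\in(0,1)$ and $\delta=1-\lambda$, and let $(p_k)$ be the Borel distribution with parameter $\lambda$. There is a non-increasing function $g:\{0,1,\ldots\}\to[0,\infty)$ with $g(0)=O(\log(2/\delta))$ such that
$$f_d(k)=g(|d-k|)-g(d)-\delta^2(k-d)_+$$
satisfies $\sum_{k\geq1}p_kf_d(k)=-\1\{d=0\}$ for every integer $d\geq0$.
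\end{lemma}
\begin{proof}
Let $u$ be the renewal sequence of $(p_k)$. That is, $u(x)=0$ for $x<0$, and $u(x)=\1\{x=0\}+\sum_kp_ku(x-k)$. Let $P_k$ be Poisson with mean $\lambda k$. By the Borel-Tanner formula, a sum of $i$ independent Borel variables equals $k$ with probability $(i/k)\Prob[P_k=k-i]$. Summing over $i$ gives, for $k\geq1$,
$$u(k)=\E[(1-P_k/k)_+]=\delta+\E[(P_k/k-1)_+].$$
As $P_k/k$ is an average of $k$ i.i.d.\ variables, Jensen's inequality shows that $u$ is non-increasing on $\{0,1,\ldots\}$. Let $\vartheta=(\delta+k^{-1/2})/2\leq1$. From $x_+\leq e^{\vartheta x-1}/\vartheta$ and $e^\vartheta-1\leq\vartheta+\vartheta^2$ we obtain
$$0\leq u(k)-\delta\leq\frac{e^{k(\vartheta^2-\delta\vartheta)-1}}{k\vartheta}\leq k^{-1/2}e^{-\delta^2k/4}.$$
It follows that
$$g(d)=\sum_{k=0}^\infty\big(u(k)u(k+d)-\delta^2\big)$$
is non-negative and non-increasing, with $g(0)=O(\log(2/\delta))$.

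For $i,d\geq0$ let $r_N(i,d)=\sum_{x=0}^N(u(x-i)u(x-d)-\delta^2)$. The renewal equation gives
$$r_N(0,d)=\1\{d=0\}+\sum_kp_k\,r_N(k,d).$$
Moreover $|r_N(i,d)|\leq g(0)+\max(i,d)$, and $r_N(i,d)\to g(|i-d|)-\delta^2\max(i,d)$ as $N\to\infty$. Since $(p_k)$ has finite mean, dominated convergence gives the required identity.
\end{proof}

\subsection{The rate of doubling}

We call a merger of two components of size $L_1$ a \emph{doubling}. Let $\Lambda(\sigma)$ be the compensator of the number of doublings up to time $\sigma$. As long as $L_3<L_1$,
\begin{equation}\label{Lambdadef}
d\Lambda=\frac{L_1^2}n\,\1\{L_1=L_2\}\,d\sigma.
\end{equation}
Let $L^*(\sigma)$ be the total increase of $L_1$ up to time $\sigma$ at steps that are not doublings.

We divide $I$ into $O(\nu^4)$ \emph{blocks} $[\sigma_i,\sigma_{i+1}]$ with $\sigma_{i+1}-\sigma_i=\nu^{-3}(\sigma_i-1)$, shortening the last one if necessary. We write $\eps_i$, $\lambda_i$ and $\delta_i$ for the values of $\eps$, $\lambda$ and $\delta$ at $\sigma_i$. A block is a \emph{race block} if $L_2(\sigma_i)\geq\frac45L_1(\sigma_i)$.

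\begin{prop}\label{tieprop}
Whp, $\Lambda$ and $L^*$ are constant on every block that is not a race block, and on every race block they are constant after the first doubling. Moreover, for every race block we have $\delta_i\asymp\eps_i$ and, for all $\sigma\in[\sigma_i,\sigma_{i+1}]$,
\begin{equation}\label{hazard}
\Lambda(\sigma)-\Lambda(\sigma_i)=\frac{\sigma_i\,\delta_i^2\,L_1(\sigma_i)}{2\lambda_in}\big(L^*(\sigma)-L^*(\sigma_i)\big)+O(n\eps_i^4\nu^{-5}).
\end{equation}
\end{prop}
\begin{proof}
We stop the process at the first time that one of the estimates of Proposition \ref{sizeprop}, with $c=c_0/2$, fails. Whp this does not happen by time $S$. Fix a block and condition on the process up to time $\sigma_i$. In this proof we write $\eps,\lambda,\delta$ for $\eps_i,\lambda_i,\delta_i$.

During the block $L_1\asymp\eps n$ and $L_3=o(\eps n)$, and by \eqref{cont1} the sum $L_1+L_2$ changes by $o(\eps n)$. If $L_2<\frac45L_1$ at some time, then $L_2+L_3<L_1$ for the rest of the block, so there are no further ties and $L_1$ does not change. This deals with non-race blocks and with the times after a doubling.

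Now suppose that we have a race block. By Lemma \ref{racelemma} we have $\delta\asymp\eps$, and Proposition \ref{sizeprop}(c) applies throughout the block. Let $\zeta$ be the earliest of $\sigma_{i+1}$, the first doubling in the block, and the time at which the process is stopped. Until $\zeta$ the same two growing components are the two largest, and we call them the \emph{leaders}. They can merge only in a doubling. By \eqref{fine} and \eqref{cont2}, each of them grows by $O(\eps n\nu^{-3})$ before $\zeta$.

Let $D=L_1-L_2$ and $K=\eps^{-2}\nu^{31}$. When a leader absorbs another component, of size $k$, the gap $D$ becomes $|D-k|$ and $L^*$ increases by $(k-D)_+$. We call the absorption \emph{small} if $k\leq K$ and \emph{large} otherwise. Small absorptions of size $k$ occur at rate $\kappa N_k/n$, where
$$\kappa=L_2\,(1+\1\{D=0\})=O(\eps n).$$
Take $g$ and $f$ from Lemma \ref{potential}, so that $g(0)=O(\nu)$. Summing over the absorptions during $(\sigma_i,\sigma]$, for $\sigma\leq\zeta$, we have
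\begin{equation}\label{telescope}
\sum f_D(k)=-\delta^2\big(L^*(\sigma)-L^*(\sigma_i)\big)+O(\nu).
\end{equation}
Here and below $D$ is evaluated just before the absorption. We estimate the left hand side in three steps.

\medskip\noindent\emph{Step 1: the drift from small absorptions.} We claim that before $\zeta$, uniformly in $d\geq0$,
\begin{equation}\label{drift}
\sum_{k\leq K}\frac{N_k}nf_d(k)=-\frac\lambda{\sigma_i}\1\{d=0\}+O(\eps\nu^{-2}),\qquad\chi:=\sum_{k\leq K}\frac{kN_k}n=O(1/\eps).
\end{equation}
Since $g$ is monotone, the supremum and total variation of $f_d$ on $[1,K]$ are $O(\nu+\delta^2K)=O(\nu^{31})$. By \eqref{kolm} and summation by parts, replacing $N_k/n$ by $q_k(\sigma)$ changes the first sum by $O(\eps\nu^{-9})$. Next, $|f_d(k)|=O(\nu+\eps^2k)$. By \eqref{cont2} with $\eta=\nu^{-3}$, replacing $q_k(\sigma)$ by $q_k(\sigma_i)$ and extending the sum to all $k$ changes it by $O(\eps\nu^{-2})$. The first claim now follows from \eqref{duality} and Lemma \ref{potential}. Likewise, $\chi=\sum_{k\leq K}kq_k(\sigma)+O(K\eps\nu^{-40})=O(1/\eps)$.

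\medskip\noindent\emph{Step 2: large absorptions.} Let $Z$ be the total size of the components taken in large absorptions during $(\sigma_i,\zeta]$. Put $\omega(k)=\min(k,(2k-K)_+)$, and let $\Omega$ be the sum of $\omega(|C|)$ over all components other than the leaders. Initially $\Omega\leq R$. Absorptions do not increase $\Omega$, and a large absorption of size $k$ decreases it by $k$. A merger of two non-leaders of sizes $k\geq l$ increases $\Omega$ by at most $2l\,\1\{l\leq K,\ k>K/4\}$. So the mean rate of increase of $\Omega$ from such mergers is at most $2R\chi$. Since $\Omega\geq0$, we deduce from \eqref{fine} and \eqref{drift} that
\begin{equation}\label{Zbound}
\E[Z]=O(\eps n\nu^{-10}).
\end{equation}
For $k>K$ we have $|f_d(k)|=O(\eps^2k)$. Hence, with probability $1-O(\nu^{-5})$, the large absorptions contribute at most $n\eps^3\nu^{-5}$ in absolute value to \eqref{telescope}.

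\medskip\noindent\emph{Step 3: fluctuations.} Let $\mathcal M$ be the martingale obtained by compensating the sum of $f_D(k)$ over small absorptions, stopped at $\zeta$. Put $\bar g=g(0)-g$, and for a function $\psi$ write $\nabla\psi=\psi(|d-k|)-\psi(d)$. Then $f_d(k)^2\leq2(\nabla\bar g)^2+2\delta^4k^2$ and
$$(\nabla\bar g)^2=\nabla(\bar g^2)+2\bar g(d)\big(f_d(k)+\delta^2(k-d)_+\big).$$
Because $\bar g(0)=0$ and $0\leq\bar g=O(\nu)$, the estimates \eqref{drift} give
$$\sum_{k\leq K}\frac{N_k}nf_d(k)^2\leq2\sum_{k\leq K}\frac{N_k}n\nabla(\bar g^2)+O(\eps\nu^{31}).$$
We set $d=D$, multiply by $\kappa$, integrate up to $\zeta$ and take expectations. The left hand side becomes $\E[\mathcal M_\zeta^2]$. The sum on the right becomes the expected total change of $\bar g(D)^2$ at small absorptions. There are at most $Z/K$ large absorptions, so by telescoping this is at most $g(0)^2(1+\E[Z]/K)$. Using \eqref{Zbound}, we conclude that $\E[\mathcal M_\zeta^2]=O(n\eps^3\nu^{31})$. Doob's inequality now gives
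$$\Prob\big[\sup|\mathcal M|>n\eps^3\nu^{-5}\big]=O\big(\nu^{41}/(n\eps^3)\big).$$

\medskip
The failure probabilities in Steps 2 and 3 sum to $o(1)$ over all blocks. The error in \eqref{drift}, multiplied by $\kappa$ and integrated over a block, is $O(n\eps^3\nu^{-5})$. So whp \eqref{telescope} becomes
$$\frac{2\lambda}{\sigma_i}\int_{\sigma_i}^\sigma L_1\1\{D=0\}\,d\tau=\delta^2\big(L^*(\sigma)-L^*(\sigma_i)\big)+O(n\eps^3\nu^{-5})$$
for all race blocks and all $\sigma\leq\zeta$. The right hand side is $O(n\eps^3\nu^{-3})$, and $L_1=(1+O(\nu^{-3}))L_1(\sigma_i)$ before $\zeta$. Comparison with \eqref{Lambdadef} gives \eqref{hazard}.
\end{proof}

As a first consequence, once $\eps\gg n^{-1/4}$ the largest component grows essentially only by doubling.

\begin{corollary}\label{freeze}
There is a constant $C$ such that for each $\eta>0$, uniformly in $T\geq1$,
$$\Prob\left[\int_{(1+Tn^{-1/4},\,S]}\frac{dL^*(\sigma)}{L_1(\sigma-)}>\eta\right]\leq\frac C{\eta T^4}+o(1).$$
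\end{corollary}
\begin{proof}
We work on the events of Propositions \ref{sizeprop} and \ref{tieprop}, so that $L_1\asymp\eps n$ on $I$. By \eqref{hazard}, a block contributes at most a constant times $(\Lambda(\sigma_{i+1})-\Lambda(\sigma_i))/(n\eps_i^4)+\nu^{-5}$ to the integral. For suitable constants $c,C'>0$, the integral is therefore at most
$$C'\int_0^S\frac{n^3}{L_1^4}\,\1\{L_1\geq cTn^{3/4}\}\,d\Lambda+O(1/\nu).$$
The expectation of this last integral equals that of the sum of the integrand, evaluated just before each doubling. The values of $L_1$ at successive doublings grow by factors of at least $2$, so the sum is always $O(T^{-4})$. Markov's inequality gives the result.
\end{proof}

\section{The Limiting Random Variable}\label{Wsec}

In this section we study the sequence $(a_j)$ of Definition \ref{Xdef}.

\begin{proof}[Proof of Proposition \ref{Wprop}]
For $u\geq a$ we have $9u^6\leq(4u^3-a^3)^2\leq16u^6$, so
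\begin{equation}\label{Gammabounds}
\frac{x^4-a^4}{32}\leq\Gamma(a,x)\leq\frac{x^4-a^4}{18},
\end{equation}
with equality on the right when $a=0$. Let $Q_j=(2^{-j}a_j)^4/18$. Then $Q_1=E_1$, and $Q_{j+1}-Q_j$ lies between $16^{-j}E_{j+1}$ and $\frac{16}9\,16^{-j}E_{j+1}$. Hence $Q=W^4/18$ satisfies
\begin{equation}\label{Qbounds}
E_1+\frac{E_2}{16}\leq Q\leq E_1+\frac{16}9\sum_{j=1}^\infty16^{-j}E_{j+1},
\end{equation}
and in particular $W<\infty$ almost surely.

To see that $W$ has a density, condition on $E_2,E_3,\ldots$ and regard each $a_j$ as a function of $a_1>0$. For $0<a\leq x$ we have $\partial_a\Gamma<0<\partial_x\Gamma$. Since $\Gamma$ is homogeneous, $-\partial_a\Gamma/\partial_x\Gamma=\psi(x/a)$ for a smooth positive function $\psi$ on $[1,\infty)$, and $\psi(1)=1$. Writing $r_i=a_{i+1}/(2a_i)$, we get
$$\frac{d}{da_1}\big(2^{-j}a_j\big)=\frac12\prod_{i=1}^{j-1}\psi(r_i).$$
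By \eqref{Gammabounds}, $0\leq r_i^4-1\leq32\cdot16^{1-i}E_{i+1}/a_1^4$. So the product converges, locally uniformly in $a_1$, to a positive limit. Thus $W$ is a continuously differentiable function of $a_1$ with positive derivative. As $a_1=2(18E_1)^{1/4}$ has a density and is independent of $E_2,E_3,\ldots$, so too $W$ has a density.

Finally, let $q=\log(32/15)$. The lower bound in \eqref{Qbounds} gives
$$\Prob[Q\geq q]\geq\frac{16e^{-q}-e^{-16q}}{15}>\frac12-10^{-6}.$$
For a random variable $Z$ independent of $E_1$ we have $\Prob[E_1+Z>x]\leq e^{-x}\E[e^Z]$. Since $\frac{16}9\sum_{j\geq2}16^{-j}=\frac1{135}$, the upper bound in \eqref{Qbounds} gives
$$\Prob[Q>2q]\leq e^{-2q}\prod_{j=1}^\infty\Big(1-\frac{16}9\,16^{-j}\Big)^{-1}\leq\frac{225}{1024}\cdot\frac98\cdot\frac{135}{134}<0.2491.$$
Therefore $\Prob[q\leq Q\leq2q]>1/4$. On this event $\log_2W=\frac14\log_2(18Q)$ lies in a fixed interval of length $1/4$. So $\log_2W$ is not uniform modulo $1$.
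\end{proof}

\section{Convergence}\label{convsec}

We prove Theorems \ref{windowthm} and \ref{mainthm} by the same method. The estimates of Sections \ref{sizesec} and \ref{tiesec} give equations for every subsequential limit, and we solve these equations. Note that any subsequence of the integers has a further subsequence along which events that hold whp hold almost surely for all large $n$.

\subsection{The window of width $n^{-1/4}$}

\begin{proof}[Proof of Theorem \ref{windowthm}]
For $\sigma=1+sn^{-1/4}$ we set
$$x_n(s)=\frac{L_1}{n^{3/4}},\qquad x_n^*(s)=\frac{L^*}{n^{3/4}},\qquad v_n(s)=\frac{L_1+L_2}{n^{3/4}},\qquad Y_n(s)=n^{1/2}y,$$
and $\Lambda_n(s)=\Lambda(\sigma)-\Lambda(1+n^{-1/4}\nu^{-1})$. Fix $T>0$. By Propositions \ref{sizeprop} and \ref{tieprop}, whp and uniformly for $s\in[1/\nu,T]$,
\begin{gather}
s^2-2Y_n(s)\geq-o(1),\qquad v_n(s)=s+\sqrt{(s^2-2Y_n(s))_+}+o(1),\label{w1}\\
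\Lambda_n(s)=\frac12\int_{(1/\nu,\,s]}(v_n(r)-r)^2\,x_n(r)\,dx_n^*(r)+o(1).\label{w2}
\end{gather}
For \eqref{w2} we used that $n^{1/4}\delta=v_n(s)-s+o(1)$, and that the errors in \eqref{hazard} sum to $O(T^4\nu^{-2})$. We also have $x_n(s)\leq2s+o(1)$ on $[0,T]$, so $\Lambda_n(s)=O(s^4)+o(1)$.

Since $L_1\asymp\eps n$ on $I$, equation \eqref{Lambdadef} shows that the integral of $x_n$ over the times $s\in[1/\nu,T]$ at which $L_1=L_2$ is $O(n^{-1/4}\nu\Lambda_n(T))=o(1)$. Together with the bound on $y(1)$, this gives
\begin{equation}\label{w3}
Y_n(s)=\int_0^sx_n(r)\,dr+o(1).
\end{equation}

A simple counting process with a continuous compensator is a time change of a unit rate Poisson process. We may therefore realize the processes for all $n$ on a space carrying $E_1,E_2,\ldots$, in such a way that the $j$th doubling after $s=1/\nu$ occurs when $\Lambda_n$ reaches $E_1+\ldots+E_j$. We construct $X$ from the same variables. Fix an outcome for which the above estimates hold along a subsequence, and for which $T$ is not a jump time of $X$. It suffices to show that $x_n\to X$ in $D[0,T]$ along this subsequence.

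Because $\Lambda_n(s)=O(s^4)+o(1)$, the first doubling time stays bounded away from $0$. Also $s/2-o(1)\leq x_n(s)\leq2T+o(1)$, so the number of doublings in $(1/\nu,T]$ is bounded. Given any further subsequence, we may thin it so that this number is constant, the $j$th doubling time converges to some $s_j$, and the value of $x_n$ just after it converges to some $\hat a_j$. Set $s_0=\hat a_0=0$. By \eqref{w3} we may also assume that $Y_n$ converges uniformly to a Lipschitz function $Y$. Then \eqref{w1} shows that $v_n$ converges uniformly to a continuous non-decreasing function $v$, with
\begin{equation}\label{w4}
v=s+\sqrt{s^2-2Y},\qquad\text{and hence}\qquad Y=sv-v^2/2.
\end{equation}
We always have $x_n\geq v_n/2$, and just after any increase of $x_n^*$ we have $x_n=v_n/2+o(1)$. So between the $j$th doubling and the next, $x_n$ is uniformly close to
$$x(s)=\max(\hat a_j,v(s)/2).$$
By \eqref{w3}, $Y'=x$ between these times. Also $v(s_j)=\hat a_j$, because $L_2=o(\eps n)$ just after a doubling.

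We now solve for $x$ on the interval starting at $s_j$, writing $a=\hat a_j$. Suppose first that $j\geq1$. By \eqref{w4} we have $s_j\leq a$ and $Y(s_j)=s_ja-a^2/2$. As long as $v\leq2a$ we have $Y=sa-a^2/2$, so $v=s+|s-a|$. This lasts until $s=3a/2$. From that time on, or from time $0$ if $j=0$, we have $v=2x$. Taking Stieltjes differentials in \eqref{w4} gives $x\,ds=2(2x-s)\,dx$, that is, $d(x^2s)=4x^2\,dx$. Since $x=a$ at $s=3a/2$, we obtain
$$s=\frac{4x}3+\frac{a^3}{6x^2},\qquad v-s=\frac{4x^3-a^3}{6x^2}.$$
By \eqref{w2}, the increase of $\Lambda_n$ from the $j$th doubling up to time $s$ therefore converges, uniformly until the next doubling, to $\Gamma(a,x(s))$. The next doubling occurs when this increase reaches $E_{j+1}$, and $\Gamma(a,\cdot)$ is strictly increasing. By induction, $\hat a_j=a_j$, the times $s_1,s_2,\ldots$ are precisely the jump times of $X$ in $[0,T]$, and $x=X$. Hence $x_n\to X$ in $D[0,T]$.

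Finally, \eqref{steps} and the bound $y=O(n^{-1/2})$ give $M(1+sn^{-1/4})=\frac12n+\frac12sn^{3/4}+O_\Prob(\sqrt n)$, uniformly on $[0,T]$. So returning to discrete time alters $s$ by $o_\Prob(1)$, which does not affect the limit.
\end{proof}

\subsection{The macroscopic limit}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $X$ has made $j$ jumps by time $T$ then $a_j\leq X(T)\leq a_{j+1}/2$. Hence $\log_2X(T)\to\log_2W$ in $\R/\Z$, almost surely, as $T\to\infty$. By the convergence $x_n\to X$ proved above, we may choose $T_n\to\infty$ so slowly that $\log_2x_n(T_n)$ converges in distribution to $\log_2W$ in $\R/\Z$, and $T_n=o(n^{1/4})$.

Let $\alpha_n(\sigma)=L_1(\sigma)/n$ and $\sigma_n=1+T_nn^{-1/4}$. Since $\log_2\alpha_n(\sigma_n)=\log_2x_n(T_n)-\log_{16}n$, this quantity converges in distribution to $\log_2\xi$ in $\R/\Z$. By Corollary \ref{freeze},
$$\sup_{\sigma\in[\sigma_n,S]}\operatorname{dist}\big(\log_2\alpha_n(\sigma)-\log_2\alpha_n(\sigma_n),\,\Z\big)\to0$$
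in probability. Moreover there are at most $\log_2n$ doublings, so the expected time spent with $L_1=L_2\geq n^{3/4}$ is at most $n^{-1/2}\log_2n$. Thus $y(\sigma)-\int_0^\sigma\alpha_n\to0$ in probability, uniformly on $[0,S]$.

By Skorokhod's representation theorem, and after passing to a subsequence, we may assume that these convergences and the estimates of Proposition \ref{sizeprop} hold almost surely. Fix an outcome, and let $\alpha$ be any subsequential limit of the monotone functions $\alpha_n$. Then $\alpha=0$ on $[0,1]$, and $\alpha$ takes values in $\xi2^\Z$ on $(1,S]$. The functions $y$ and $z$ have continuous limits, denoted by the same letters. By Proposition \ref{sizeprop}(b) and \eqref{duality}, on $(1,S]$ these satisfy
\begin{equation}\label{macro}
\int_1^\sigma\alpha=\sigma z+\log(1-z),\qquad\frac z2\leq\alpha\leq z,\qquad1-\frac1\sigma\leq z\leq2(\sigma-1).
\end{equation}

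Since $z$ is continuous and each jump of $\alpha$ is by a factor of at least $2$, every jump goes from $z/2$ to $z$. Also $\alpha(\sigma)\to0$ as $\sigma\searrow1$. So each interval on which $\alpha$ equals some $a>0$ begins with a jump, at which $z=a$. By \eqref{macro}, throughout this interval
\begin{equation}\label{level}
\sigma z+\log(1-z)=\sigma a+\log(1-a).
\end{equation}
If the interval ends with a jump, then $z=2a$ at that time, so $a<1/2$ and the jump occurs at $\sigma_*(a)$. Conversely, suppose that $a<1/2$. The function $u\mapsto\sigma u+\log(1-u)$ is decreasing on $[1-1/\sigma,1)$, and $1-1/\sigma\leq z\leq2a$. So \eqref{level} implies that $2\sigma a+\log(1-2a)\leq\sigma a+\log(1-a)$, which says that $\sigma\leq\sigma_*(a)$. We conclude that
$$\alpha(\sigma)=a\quad\text{for }\sigma_*(a/2)<\sigma<\sigma_*(a),\qquad a\in\xi2^\Z\cap(0,1),$$
where $\sigma_*(a)=\infty$ for $a\geq1/2$. Thus $\alpha$ is determined by $\xi$, and $\alpha_n\to\alpha$ at its continuity points.

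By \eqref{steps}, $M(\sigma)/n$ converges in probability, uniformly on $[0,S]$, to $t(\sigma)=\int_0^\sigma(2+4\alpha)^{-1}$. This function is continuous and strictly increasing, with $t(1)=1/2$, $t(\sigma_*(a))=\theta(a)$ for $a\in\xi2^\Z$, and $t(S)\geq S/6$. Hence $\rho_n(t)\to\rho^\xi(t)$ in probability whenever $t<S/6$ is almost surely not a jump time of $\rho^\xi$. Since $W$ has a density, every fixed $t$ has this property. As $S$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Fix $t>1/2$ and write $\{\cdot\}$ for the fractional part. With $\xi=2^{-\phi}W$ we have
\begin{equation}\label{rhoformula}
\rho^\xi(t)=b(t)\,2^{\,1-\{\phi+\log_2b(t)-\log_2W\}}.
\end{equation}
By Proposition \ref{Wprop} this random variable has no atoms, so its variance is positive for every $\phi$. Every sequence of integers tending to infinity has a subsequence to which Theorem \ref{mainthm} applies, and $0\leq\rho_n(t)\leq1$. This proves the first assertion.

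Every $\phi\in\R/\Z$ is a limit point of $\log_{16}n$. If $\E[\rho_n(t)]$ converged, then the expectation of \eqref{rhoformula} would not depend on $\phi$. The Fourier coefficients of $x\mapsto2^{1-\{x\}}$ are $1/(\log2+2\pi ik)$, and none of them vanishes. It would follow that $\E[e^{2\pi ik\log_2W}]=0$ for every integer $k\neq0$, so that $\log_2W$ is uniform modulo $1$. This contradicts Proposition \ref{Wprop}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bol84} B.~Bollob\'{a}s. The evolution of random graphs. \emph{Trans. Amer. Math. Soc.} 286 (1984), 257--274.

\bibitem{BolRG} B.~Bollob\'{a}s. \emph{Random Graphs}, second edition. Cambridge University Press, 2001.

\bibitem{CMKN} Y.~S. Cho, M.~G. Mazza, B.~Kahng and J.~Nagler. Genuine non-self-averaging and ultraslow convergence in gelation. \emph{Phys. Rev. E} 94 (2016). arXiv:1608.02479.

\bibitem{DGNA} R.~M. D'Souza, J.~G\'{o}mez-Garde\~{n}es, J.~Nagler and A.~Arenas. Explosive phenomena in complex networks. \emph{Adv. Phys.} 68 (2019), 123--223.

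\bibitem{Luc} T.~{\L}uczak. Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms} 1 (1990), 287--310.

\bibitem{NTG} J.~Nagler, T.~Tiessen and H.~W. Gutch. Continuous percolation with discontinuities. \emph{Phys. Rev. X} 2 (2012), 031009.

\bibitem{Rath} B.~R\'{a}th. Mean field frozen percolation. \emph{J. Stat. Phys.} 137 (2009), 459--499.

\bibitem{RT} B.~R\'{a}th and B.~T\'{o}th. Erd\H{o}s-R\'{e}nyi random graphs + forest fires = self-organized criticality. \emph{Electron. J. Probab.} 14 (2009), 1290--1327.

\bibitem{RWaap} O.~Riordan and L.~Warnke. Achlioptas process phase transitions are continuous. \emph{Ann. Appl. Probab.} 22 (2012), 1450--1464.

\bibitem{RWpre} O.~Riordan and L.~Warnke. Achlioptas processes are not always self-averaging. \emph{Phys. Rev. E} 86 (2012), 011129. arXiv:1111.6177.

\bibitem{RWsub} O.~Riordan and L.~Warnke. The evolution of subcritical Achlioptas processes. \emph{Random Structures Algorithms} 47 (2015), 174--203.

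\bibitem{RWode} O.~Riordan and L.~Warnke. Convergence of Achlioptas processes via differential equations with unique solutions. \emph{Combin. Probab. Comput.} 25 (2016), 154--171.

\bibitem{SEN} M.~Schr\"{o}der, S.~H. Ebrahimnazhad Rahbari and J.~Nagler. Crackling noise in fractional percolation. \emph{Nat. Commun.} 4 (2013), 2222.

\bibitem{Ser} R.~J. Serfling. Moment inequalities for the maximum cumulative sum. \emph{Ann. Math. Statist.} 41 (1970), 1227--1234.

\bibitem{SW} J.~Spencer and N.~Wormald. Birth control for giants. \emph{Combinatorica} 27 (2007), 587--628.

\end{thebibliography}

\end{document}
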